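\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\les}{\lesssim}
\DeclarePairedDelimiter\norm\lVert\rVert
\DeclarePairedDelimiter\abs\lvert\rvert
\DeclarePairedDelimiter\jb\langle\rangle

\begin{document}

\title[A short proof of GWP and polynomial growth for gZK]
{A short proof of low-regularity global well-posedness and of polynomial norm growth for Zakharov-Kuznetsov equations on $\R\times\T$ and $\R^2$}
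\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove one almost conservation law for the $k$-generalized Zakharov-Kuznetsov equation, valid for every $k$ and both below and above the energy space. It has the following consequences:
\begin{itemize}
\item global well-posedness for $k=1$ in $H^s(\R\times\T)$, $s>\frac34$;
\item global well-posedness for $k=2$ in $H^s(\R\times\T)$ and $H^s(\R^2)$, $s>\frac23$, below the ground state mass in the focusing case;
\item polynomial bounds for all higher Sobolev norms, for every $k\ge1$.
\end{itemize}
These contain the three theorems of a recent paper of Nowicki-Koth and improve them on the cylinder. A pointwise bound for a single symbol replaces the case-by-case commutator estimates of that paper.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\in\N$ and $\kappa\in\{1,-1\}$, and let $X$ be $\R\times\T$ or $\R^2$. This article concerns real-valued solutions of
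\begin{equation}\tag{CP$_{k,X}$}
\partial_tu+\partial_x\Delta u=\kappa\,\partial_x(u^{k+1}),\qquad u(0)=u_0\in H^s(X).
\end{equation}
The cases $k=1$ and $k=2$ are the Zakharov-Kuznetsov equation (ZK) and the modified equation (mZK). Smooth solutions preserve the $L^2$-norm and the energy
\[ E(u)=\int_X\frac12\abs{\nabla u}^2+\frac{\kappa}{k+2}u^{k+2}\ \mathrm{d}(x,y). \]

On $\R^2$, global solutions of mZK with infinite energy were constructed by Linares and Pastor \cite{LP} for $s>\frac{53}{63}$, and then by Bhattacharya, Farah and Roudenko \cite{BFR} for $s>\frac34$. On the cylinder, the global theory in $H^1$ is due to Molinet and Pilod \cite{MP} for $k=1$ and to Farah and Molinet \cite{FM} for $k\ge2$. For ZK on the cylinder, Osawa and Takaoka \cite{OT} reached $s>\frac{29}{31}$. Cao-Labora \cite{CL} then proved local well-posedness for $s>\frac34$ and showed that the flow map is not $C^2$ for $s<\frac34$.

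The closest earlier work is that of Nowicki-Koth \cite{NK}. He combined the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT1} with his Strichartz estimates from \cite{NK0}. This gave global well-posedness for $s>\frac{11}{13}$ (ZK on $\R\times\T$), $s>\frac{36}{49}$ (mZK on $\R\times\T$) and $s>\frac23$ (mZK on $\R^2$). Our purpose is to give a short proof of these results, which comes out in the following stronger form.

\begin{theorem}\label{thm1}
Let $k=1$, $X=\R\times\T$, $s>\frac34$ and $u_0\in H^s(X)$. For each $T>0$, the problem $\mathrm{(CP}_{k,X}\mathrm{)}$ has exactly one solution $u\in X^T_{s,\frac12+}\subseteq C([-T,T],H^s(X))$, and the flow map is smooth from a neighborhood of $u_0$ in $H^s(X)$ to $X^T_{s,\frac12+}$. If $s\le1$, then
\[ \sup_{\abs{t}\le T}\norm{u(t)}_{H^s}\les(1+T)^{\frac{2(1-s^2)}{7s-5}+}. \]
\end{theorem}

\begin{theorem}\label{thm2}
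Let $k=2$, $X\in\{\R\times\T,\R^2\}$, $s>\frac23$ and $u_0\in H^s(X)$. If $\kappa=-1$, suppose that $\norm{u_0}_{L^2(X)}<\norm{Q}_{L^2(\R^2)}$, where $Q$ is the ground state of $\Delta Q-Q+Q^3=0$. Then existence, uniqueness and smooth dependence hold for each $T>0$, as in Theorem \ref{thm1}. If $s\le1$, then
\[ \sup_{\abs{t}\le T}\norm{u(t)}_{H^s}\les(1+T)^{\frac{2s(1-s)}{3(3s-2)}+}. \]
\end{theorem}

The two exponents equal $\frac{4(1-s^2)}{14s-10}$ and $\frac{12s(1-s)}{54s-36}$. On the cylinder, \cite{NK} has the same numerators and the smaller denominators $13s-11$ and $49s-36$. On $\R^2$ the results coincide. By \cite{CL}, the range of $s$ in Theorem \ref{thm1} is optimal, except possibly for the endpoint.

By a separate argument, \cite{NK} also bounds the growth of the $H^s(\R\times\T)$-norm for even integers $s$, with exponent $4(s-1)+$ for $k=1$ and $(s-1)+$ for $k\ge2$. Here the proof of the first two theorems also gives

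\begin{theorem}\label{thm3}
Let $k\in\N$, $X\in\{\R\times\T,\R^2\}$ and $s>1$. Let $u\in\bigcap_{T>0}X^T_{s,\frac12+}$ solve $\mathrm{(CP}_{k,X}\mathrm{)}$ with $A\coloneqq\sup_{t\in\R}\norm{u(t)}_{H^1}<\infty$. Suppose that $\alpha>2(s-1)$ if $k=1$, and that $\alpha>\frac23(s-1)$ if $k\ge2$. Then
\[ \norm{u(t)}_{H^s}\le C(k,s,\alpha,A)\big((1+\abs{t})^\alpha+\norm{u_0}_{H^s}\big),\qquad t\in\R. \]
\end{theorem}

This applies in particular to the global solutions from \cite{MP,FM} considered in \cite[Theorem 1.3]{NK}.

The idea is as follows. A wave of frequency $\zeta=(\xi,q)$ travels in the $x$-direction with speed $\abs{\zeta}^2\coloneqq3\xi^2+q^2$. The bilinear estimate of \cite{MP} is effective when two speeds differ, and the delicate cases in \cite{NK} are those in which speeds nearly agree. As in \cite{NK}, we take $I$ to have a symbol $m(\abs{\zeta})$. The potential part of $E(Iu)$ then has the multiplier $\prod_jm(\abs{\zeta_j})$, and we replace this by $m(\max_j\abs{\zeta_j})^2$. The leading term in the time derivative of the new energy has the symbol
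\[ \sum_j\xi_j(\xi_j^2+q_j^2)\Big(m\big(\max_i\abs{\zeta_i}\big)^2-m(\abs{\zeta_j})^2\Big). \]
Each summand vanishes when the two speeds occurring in it agree. The symbol therefore supplies the weight that the bilinear estimate needs, in all frequency configurations at once.

As a result, we use no lower bounds for resonance functions, no $L^6$-estimates, no restriction theorem, and no local theory for mZK below $H^{1/2}$. All Strichartz-type and multilinear estimates are proved below. We quote only standard facts on Bourgain spaces and interpolation, and the sharp Gagliardo-Nirenberg inequality.

Changing the multilinear part of a modified energy is an idea of \cite{CKSTT1,CKSTT4}. It was applied to ZK on $\R^2$, at the level of the mass, by Shan, Wang and Zhang \cite{SWZ}. The use of a growing symbol $m$ is the upside-down $I$-method of \cite{CKSTT2}, which Sohinger \cite{So} applied to high Sobolev norms. What we add is the particular choice of energy above.

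\section{Preliminaries}

\subsection{Notation}

We work on $\R\times\T_\lambda$ with $1\le\lambda\le\infty$, where $\T_\lambda=\R/2\pi\lambda\Z$ and $\T_\infty=\R$. Implicit constants never depend on $\lambda$ or on the parameter $N$ of Section \ref{sec4}. We write $a+$ for $a+\eps$ with arbitrarily small $\eps>0$, and we put
\[ s_1=\tfrac34,\quad\beta_1=\tfrac12,\qquad\qquad s_k=1-\tfrac1k,\quad\beta_k=\tfrac32\quad(k\ge2). \]
For frequencies $\zeta=(\xi,q)$ we set
\[ \phi(\zeta)=\xi(\xi^2+q^2),\qquad\abs{\zeta}^2=\partial_\xi\phi(\zeta)=3\xi^2+q^2,\qquad\jb{\zeta}^2=1+\abs{\zeta}^2. \]
Distances and angles between frequencies refer to this norm, that is, to the coordinates $(\sqrt3\xi,q)$. Let $\Lcal$ be the union of the three lines $\xi=0$ and $q=\pm\sqrt3\xi$, and let $d(\zeta)$ be the distance from $\zeta$ to $\Lcal$.

The measure $\mathrm{d}q$ is $\lambda^{-1}$ times counting measure on $\Z/\lambda$, or Lebesgue measure if $\lambda=\infty$. An interval of length $K\ge1$ has $\mathrm{d}q$-measure at most $2K$. This is what makes our estimates uniform in $\lambda$.

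For $R\in2^{\N_0}$, a function \emph{has frequency $R$} if its Fourier transform is supported in $\{R\le\jb{\zeta}<2R\}$. Such a function satisfies Bernstein's inequality $\norm{f}_{L^p}\les R^{1-2/p}\norm{f}_{L^2}$ for $2\le p\le\infty$. Hence $H^a\subseteq L^p$ for $a>1-\frac2p$.

\subsection{Function spaces}

The $H^s$-norm is defined with the weight $\jb{\zeta}^s$. The Bourgain space $X_{s,b}$ has the norm
\[ \norm{u}_{s,b}=\norm{\jb{\zeta}^s\jb{\tau-\phi(\zeta)}^b\,\widehat u(\tau,\zeta)}_{L^2(\mathrm{d}\tau\mathrm{d}\xi\mathrm{d}q)}, \]
and $X^T_{s,b}$ is the space of restrictions to $[-T,T]$. Since the norm depends only on $\abs{\widehat u}$, we may assume in multilinear estimates that all Fourier transforms are nonnegative.

Let $0\le b'<\frac12<b<1-b'$. We use three standard facts \cite{GTV,Tao}, which concern only the time variable. First, $X_{s,b}$ embeds into $C_b(\R,H^s)$. Second, multiplication by the indicator function of a time interval is bounded on $X_{s,b'}$, uniformly in the interval. Third, for $0<\delta\le1$,
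\begin{equation}\label{linear}
\norm{u}_{X^\delta_{s,b}}\les\norm{u(0)}_{H^s}+\delta^{1-b-b'}\norm{(\partial_t+\partial_x\Delta)u}_{X^\delta_{s,-b'}}.
\end{equation}

\section{Strichartz-type estimates, uniformly in the period}

For a symbol $a(\zeta_1,\zeta_2)\ge0$, let $\Pi_a(u,v)$ be the associated bilinear Fourier multiplier, so that $\Pi_1(u,v)=uv$.

\begin{prop}\label{strichartz}
Let $b>\frac12$ and $\eps>0$, and let $u$ and $v$ have frequencies $R$ and $K\le R$. Then
\begin{align}
\norm{\Pi_a(u,v)}_{L^2}&\les K^{\frac12}\norm{u}_{0,b}\norm{v}_{0,b}&&\text{for }a=\abs[\big]{\abs{\zeta_1}^2-\abs{\zeta_2}^2}^{\frac12},\label{MP}\\
\norm{\Pi_a(u,v)}_{L^2}&\les R^\eps\norm{u}_{0,b}\norm{v}_{0,b}&&\text{for }a=\abs{\xi_1+\xi_2}^{\frac14}\chi_{\{d(\zeta_1+\zeta_2)\ge1\}},\label{refined}\\
\norm{u}_{L^4}&\les R^\eps\norm{u}_{0,b},\label{L4}
\end{align}
where the Lebesgue norms are taken in space and time.
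\end{prop}

\begin{proof}
For fixed $\tau$ and $\zeta=(\xi,q)$, write
\[ \zeta_2=\zeta-\zeta_1,\qquad h(\zeta_1)=\phi(\zeta_1)+\phi(\zeta_2),\qquad S=\{\zeta_1:\abs{h(\zeta_1)-\tau}\le1\}. \]
We have $\int\jb{\tau_1-\phi(\zeta_1)}^{-2b}\jb{\tau-\tau_1-\phi(\zeta_2)}^{-2b}\,\mathrm{d}\tau_1\les\jb{\tau-h(\zeta_1)}^{-2b}$. As $2b>1$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\norm{\Pi_a(u,v)}_{L^2}^2\les\Big(\sup_{\tau,\zeta}\int_Sa(\zeta_1,\zeta_2)^2\,\mathrm{d}\zeta_1\Big)\norm{u}_{0,b}^2\norm{v}_{0,b}^2,
\end{equation}
where $\zeta_1,\zeta_2$ may be restricted to the Fourier supports of $u,v$.

For fixed $q_1$, the function $h$ is a polynomial of degree at most two in $\xi_1$, with derivative $\abs{\zeta_1}^2-\abs{\zeta_2}^2$. Therefore
\begin{equation}\label{slice}
\int\chi_S\,\abs[\big]{\abs{\zeta_1}^2-\abs{\zeta_2}^2}\,\mathrm{d}\xi_1\le4.
\end{equation}
Integration over $\abs{q-q_1}\le2K$ proves \eqref{MP}.

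For \eqref{refined}, let $d(\zeta)\ge1$ and put $\zeta_1=\frac\zeta2+(z,p)$. Then
\[ h-\tfrac14\phi(\zeta)=3\xi z^2+2qzp+\xi p^2=3\xi\Big(z+\frac{qp}{3\xi}\Big)^2+\mu p^2,\qquad\mu=\frac{3\xi^2-q^2}{3\xi}. \]
Here $\abs{\mu}\gtrsim1$, because $\abs[\big]{\sqrt3\abs{\xi}-\abs{q}}\ge1$. Put $c=(\tau-\frac14\phi(\zeta))/\mu$ and $p_0=\max(c,0)^{1/2}$, so that $\abs{p^2-c}\ge(\abs{p}-p_0)^2$. For fixed $p$, the section of $S$ has length
\[ \les\abs{\xi}^{-\frac12}\jb{\mu(p^2-c)}^{-\frac12}\les\abs{\xi}^{-\frac12}\jb{\abs{p}-p_0}^{-1}. \]
The integral of this over $\abs{p}\les R$ is $\les\abs{\xi}^{-1/2}\log(2R)$, which proves \eqref{refined}.

For \eqref{L4} we estimate $\norm{u}_{L^4}^2=\norm{u^2}_{L^2}$. The plane is covered by the six components of $\{d\ge1\}$ and the unit neighborhoods of the six rays forming $\Lcal$. We may assume that $\widehat u$ is supported in one of these twelve sets. Each component of $\{d\ge1\}$ is defined by three inequalities $\ell(\zeta)\ge1$ with $\ell$ linear. It is thus closed under addition, and \eqref{refined} applies to $u^2$.

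If instead $\zeta_1,\zeta_2$ lie within distance $1$ of a ray from the origin, then $\abs[\big]{\abs{\zeta_1}-\abs{\zeta_2}}\ge\abs{\zeta_1-\zeta_2}-4$. Where $\abs{\zeta_1-\zeta_2}\ge8$, this implies
\[ \abs[\big]{\abs{\zeta_1}^2-\abs{\zeta_2}^2}\ge\tfrac14\abs{\zeta_1-\zeta_2}^2\gtrsim\jb{2q_1-q}^2, \]
so by \eqref{slice} this part of $S$ has measure $O(1)$. The remaining part lies in a disc of radius $4$. Now \eqref{CS} with $a=1$ completes the proof.
\end{proof}

\begin{rem}
These estimates are known. The first goes back to Molinet and Pilod \cite{MP}. Its present form and the other two are due to Nowicki-Koth \cite{NK0,NK}, whose count of the level sets of $h$ follows Takaoka and Tzvetkov \cite{TT}. Strips around $\Lcal$ also appear in \cite{BHWY}, where the loss in \eqref{L4} is removed for $\lambda=1$.
\end{rem}

If $K\le R/4$, then the symbol in \eqref{MP} is of size $R$, and hence
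\begin{equation}\label{highlow}
\norm{uv}_{L^2}\les K^{\frac12}R^{-1}\norm{u}_{0,b}\norm{v}_{0,b}.
\end{equation}

\begin{cor}\label{product}
Let $b>\frac12$, $\eps>0$ and $l\ge2$. If $u_1,\dots,u_l$ have frequencies $R_1\ge\dots\ge R_l$, then
\[ \norm{u_1\cdots u_l}_{L^2}\les R_1^{-2+\eps}\prod_{j=1}^l\norm{u_j}_{1,b}. \]
\end{cor}

\begin{proof}
Estimate $u_1u_2$ by \eqref{highlow} if $R_2\le R_1/4$, and by \eqref{L4} otherwise. For the other factors use $\norm{u_j}_{L^\infty}\les\norm{u_j}_{1,b}$, which follows from Bernstein's inequality.
\end{proof}

Now fix $n\ge3$ and dyadic numbers $R=R_1\ge\dots\ge R_n$. For a symbol $M(\zeta_1,\dots,\zeta_n)$, let $[M]_b$ be the best constant in
\[ \int_{\sum\tau_j=0,\ \sum\zeta_j=0}\abs{M}\prod_{j=1}^n\abs{\widehat{u_j}(\tau_j,\zeta_j)}\le[M]_b\prod_{j=1}^n\norm{u_j}_{1,b} \]
for functions $u_j$ of frequency $R_j$. The integral vanishes unless $R_2\sim R$, which we always assume. For given $R$ there are $O(R^\eps)$ choices of $R_2,\dots,R_n$. We abbreviate
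\[ G_j=\abs{\zeta_j}^{\frac12}\,\abs[\big]{\abs{\zeta_1}^2-\abs{\zeta_j}^2}^{\frac12}. \]

\begin{lemma}\label{multi}
For each $n\ge3$ and $\eps>0$ there is $b'\in(0,\frac12)$ such that
\begin{align}
[1]_{b'}&\les R^{-4+\eps}&&\text{if }n\ge4,\label{m4}\\
[1]_{b'}&\les R^{-\frac94+\eps}R_3^{-1}&&\text{if }n=3,\label{m3}\\
[G_j]_{b'}&\les R^{-\frac32-\beta_{n-2}+\eps}&&\text{if }3\le j\le n.\label{mG}
\end{align}
\end{lemma}

\begin{proof}
We first prove the bounds with an arbitrary $b>\frac12$ in place of $b'$. Each time we divide the factors into two groups and estimate both groups in $L^2$.

For \eqref{m4}, apply Corollary \ref{product} to $u_1u_3$ and to $u_2u_4\cdots u_n$.

For \eqref{mG}, estimate \eqref{MP} shows that the pair $(u_1,u_j)$, together with the symbol $G_j$, contributes $R_j/(RR_j)=R^{-1}$. The other group contains $u_2$. It contributes $R^{-1}$ if $n=3$, and $R^{-2+\eps}$ if $n\ge4$, by Corollary \ref{product}.

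In \eqref{m3} we may take $R$ large, since Corollary \ref{product} covers bounded $R$. Three nonzero vectors of equal length with sum zero form angles of $120^\circ$. They cannot all lie on $\Lcal$, whose lines meet at multiples of $45^\circ$. By compactness and homogeneity, every point of the domain of integration therefore satisfies
\[ \abs[\big]{\abs{\zeta_i}^2-\abs{\zeta_j}^2}\gtrsim R^2\ \text{ for some }i,j,\qquad\text{or}\qquad d(\zeta_l)\gtrsim R\ \text{ for some }l. \]
In the first case, \eqref{MP} for $(u_i,u_j)$ gives a factor $R^{-1/2}$. In the second case $\abs{\xi_l}\gtrsim R$, and \eqref{refined} for the two functions other than $u_l$ gives $R^{-1/4+\eps}$. Passing from $X_{0,b}$ to $X_{1,b}$ gives the further factor $R^{-2}R_3^{-1}$.

It remains to lower $b$. Sobolev's embedding in time and in space gives $X_{1,\frac12-\frac1n}\subseteq L^n$. By H\"older's inequality, all of our symbols thus satisfy $[M]_{\frac12-\frac1n}\les R$. This exceeds the bounds just proved by a factor of at most $R^5$. Multilinear interpolation therefore yields these bounds at $b'=(1-\eta)b+\eta(\frac12-\frac1n)$, with a loss of $R^{5\eta}$. Choose $\eta>0$ small, and then $b$ so close to $\frac12$ that $b'<\frac12$.
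\end{proof}

\section{Global well-posedness below the energy space}\label{sec4}

\subsection{Setup of the $I$-method and local theory}

Fix $k\in\N$ and $s>s_k$, where $s>1$ is allowed, and put $\sigma=\min(s,1)$. For $N\ge1$ let
\[ m(r)=\max(1,r/N)^{s-1},\qquad\widehat{If}(\zeta)=m(\abs{\zeta})\widehat f(\zeta). \]
For fixed $N$, the norms $\norm{If}_{H^1}$ and $\norm{f}_{H^s}$ are equivalent. Uniformly in $N$ we have $\norm{f}_{H^\sigma}\les\norm{If}_{H^1}$.

On the cylinder, the next estimate is known from \cite{CL,NK} for $k=1$ and from \cite{NK0} for $k\ge2$. Lemma \ref{multi} makes its proof brief.

\begin{prop}\label{nonlinear}
There is $b'\in(0,\frac12)$ such that, for all $b>\frac12$,
\[ \norm{\partial_x(u_1\cdots u_{k+1})}_{\sigma,-b'}\les\prod_{j=1}^{k+1}\norm{u_j}_{\sigma,b}. \]
\end{prop}

\begin{proof}
By duality we must bound $\int\partial_xf\,u_1\cdots u_{k+1}$ for $\norm{f}_{-\sigma,b'}\le1$. Decompose all functions dyadically. Let $K$ be the frequency of $f$, and let $R$ be the largest of the $k+2$ frequencies. Then $\norm{\partial_xf}_{1,b'}\les K^{2+\sigma}$ and $\norm{u_j}_{1,b'}\les R^{1-\sigma}\norm{u_j}_{\sigma,b}$. For $k\ge2$, \eqref{m4} gives the factor
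\[ R^{-4+\eps}R^{2+\sigma}R^{(k+1)(1-\sigma)}=R^{k(1-\sigma)-1+\eps}, \]
which is summable for small $\eps$ because $\sigma>1-\frac1k$.

Let $k=1$. If the frequencies of $u_1$ and $u_2$ differ by a factor of at most $2$, then $K\sim R_3$, and \eqref{m3} gives the summable factor
\[ R^{-\frac94+\eps}K^{1+\sigma}R^{2-2\sigma}\le R^{\frac34-\sigma+\eps}. \]
Otherwise, say, $u_1$ has frequency $K_1$ and $u_2$ has frequency $K_2\le K_1/4$. Their product lives at frequencies $\sim K_1$, and \eqref{highlow} gives
\[ \norm{\partial_x(u_1u_2)}_{\sigma,0}\les K_2^{\frac12-\sigma}\norm{u_1}_{\sigma,b}\norm{u_2}_{\sigma,b}. \]
We sum this over $K_2$, and then sum the squares over $K_1$.
\end{proof}

From now on $b\in(\frac12,1-b')$ is fixed. It is the number $\frac12+$ of the theorems.

\begin{prop}\label{local}
Each $u_0\in H^s(\R\times\T_\lambda)$ gives rise to a unique maximal solution lying locally in $X_{s,b}$. It depends smoothly on $u_0$ on compact time intervals, has constant $L^2$-norm, and continues as long as $\norm{u(t)}_{H^\sigma}$ stays bounded.

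Moreover, for $B\ge1$ there is $\delta=\delta(k,s,B)\in(0,1]$ with the following property. If $\norm{Iu_0}_{H^1}\le B$, then $\norm{Iu}_{X^\delta_{1,b}}\les B$, and $u$ is a limit in $X^\delta_{s,b}$ of solutions in $C([-\delta,\delta],H^{s+3})$.
\end{prop}

\begin{proof}
We insert weights in the usual way (cf.\ \cite{CKSTT3}). Let $W$ be the Fourier multiplier with symbol $w(\abs{\zeta})$, where $w(r)$ is one of
\[ \max(1,r)^{s-\sigma},\qquad\max(1,r)^{s+3-\sigma},\qquad\max(1,r)^{1-\sigma}m(r). \]
Each $w$ is nondecreasing with $w(2r)\les w(r)$, so $w(\abs{\sum\zeta_j})\les\sum w(\abs{\zeta_j})$. Proposition \ref{nonlinear} therefore implies
\begin{equation}\label{tame}
\norm{W\partial_x(u_1\cdots u_{k+1})}_{\sigma,-b'}\les\sum_j\norm{Wu_j}_{\sigma,b}\prod_{i\ne j}\norm{u_i}_{\sigma,b}.
\end{equation}
Let $\delta$ be small in terms of an upper bound for $\norm{u_0}_{H^\sigma}$. By \eqref{linear} and Proposition \ref{nonlinear}, the Duhamel map is a contraction of the ball of radius $C\norm{u_0}_{H^\sigma}$ in $X^\delta_{\sigma,b}$. By \eqref{tame}, it preserves the closed subset on which $\norm{Wu}_{X^\delta_{\sigma,b}}\le C\norm{Wu_0}_{H^\sigma}$. This gives existence in $X^\delta_{s,b}$, the continuation criterion, the bound for $Iu$, and persistence of $H^{s+3}$-regularity on $[-\delta,\delta]$.

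The same estimates for differences give uniqueness. They also show that the solutions with frequency-truncated data converge to $u$ in $X^\delta_{s,b}$, so $u$ inherits conservation of the $L^2$-norm. Finally, the Duhamel map is polynomial, and it is a contraction in $X_{s,b}$ on intervals whose length depends on the $H^s$-norm. Smooth dependence follows from the implicit function theorem, applied on finitely many such intervals.
\end{proof}

\subsection{The modified energy}

Let $n=k+2$. We write $\Lambda_n(M;f_1,\dots,f_n)$ for the integral of $M\prod\widehat{f_j}(\zeta_j)$ over $\zeta_1+\dots+\zeta_n=0$, normalized so that $M=1$ gives $\int f_1\cdots f_n$. If all arguments equal $f$, we write $\Lambda_n(M;f)$. With $r_j=\abs{\zeta_j}$ and $m_j=m(r_j)$, define
\[ \Ecal(f)=\frac12\norm{\nabla If}_{L^2}^2+\frac\kappa n\Lambda_n(\rho;f),\qquad\rho=m\big(\max_jr_j\big)^2. \]

Two observations handle the weights. Put $\theta=\theta(R)=\max(1,R/N)^{\sigma-1}$, which is the minimum of $m$ on $[0,R]$. For $R=R_1\sim R_2\ge\dots\ge R_l$ we have
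\begin{equation}\label{weights}
m(R_1)\cdots m(R_l)\gtrsim m(R)^2\theta^{l-2}.
\end{equation}
Also, summing over dyadic $R$,
\begin{equation}\label{sum}
\sum_{R\gtrsim N}\theta^{-l}R^{-a}\les N^{-a}\qquad\text{if }a>l(1-\sigma).
\end{equation}
We can apply \eqref{sum} below because $\sigma>s_k$ implies
\[ k(1-\sigma)<\beta_k<2\qquad\text{and}\qquad(2k+2)(1-\sigma)<3. \]

\begin{lemma}\label{compare}
The functional $\Ecal$ is a continuous polynomial on $H^s$, and
\[ \abs{\Ecal(f)-E(If)}\les N^{-1}\norm{If}_{H^1}^n. \]
\end{lemma}

\begin{proof}
The difference is $\frac\kappa n\Lambda_n(\rho-\prod m_j;f)$. Consider a dyadic piece with largest frequency $R$. The symbol vanishes unless $R\gtrsim N$, and by \eqref{weights} it is $O(\theta^{-k}\prod m_j)$. Estimate the two factors of highest frequency in $L^2$ and the others in $L^\infty$. By Bernstein's inequality, the piece is $O(\theta^{-k}R^{-2}\norm{If}_{H^1}^n)$. By \eqref{sum}, the total is $O(N^{-2+\eps}\norm{If}_{H^1}^n)$. The same bound holds with $n$ different arguments, which gives continuity.
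\end{proof}

The next lemma is the key step.

\begin{lemma}\label{symbol}
Let $M=\sum_{j=1}^n\phi(\zeta_j)(\rho-m_j^2)$. If $\zeta_1+\dots+\zeta_n=0$ and $r_1\ge\dots\ge r_n$, then
\[ \abs{M}\les m_1^2\,r_1^{\frac32}\sum_{j=3}^nG_j. \]
\end{lemma}

\begin{proof}
We first claim that $r_j\abs{m_1^2-m_j^2}\les m_1^2(r_1-r_j)$. For $r_j\ge r_1/2$ this follows from $\abs{(m^2)'(r)}\les m(r)^2/r$. For $r_j<r_1/2$ the left side is at most $r_1m_1^2$, because $rm(r)^2$ is nondecreasing when $s\ge\frac12$. Since $\rho=m_1^2$ and $\abs{\phi(\zeta_j)}\le r_j^3$, we obtain
\[ \abs{M}\les m_1^2\sum_{j=2}^nr_j^2(r_1-r_j). \]
For $j\ge3$ the summand is at most $r_1^{3/2}G_j$, since $(r_1-r_j)^2\le r_1^2-r_j^2$. For $j=2$ we take the geometric mean of the two bounds
\[ r_1-r_2\le\abs{\zeta_1+\zeta_2}\le kr_3,\qquad r_1-r_2\le r_1-r_3\le\frac{r_1^2-r_3^2}{r_1}, \]
and find $r_2^2(r_1-r_2)\les r_1^{3/2}G_3$.
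\end{proof}

\begin{prop}[Almost conservation]\label{almost}
Let $0<\beta<\beta_k$ and $B\ge1$. There is $N_0=N_0(k,s,\beta,B)$ such that the following holds for $N\ge N_0$ and all $\lambda\in[1,\infty]$. If $0\le T\le N^\beta$ and a solution $u$ satisfies $\norm{Iu(t)}_{H^1}\le B$ on $[0,T]$, then
\[ \abs{E(Iu(T))-E(Iu(0))}\le1. \]
\end{prop}

\begin{proof}
Constants in this proof may depend on $B$. Take $\delta$ from Proposition \ref{local}. We will show that, for every small $\eps>0$, the bound $\norm{Iu(0)}_{H^1}\le B$ implies
\begin{equation}\label{step}
\abs{\Ecal(u(t))-\Ecal(u(0))}\les N^{-\beta_k+\eps},\qquad0\le t\le\delta.
\end{equation}
This suffices. Indeed, $[0,T]$ splits into $O(N^\beta)$ intervals of length at most $\delta$. By \eqref{step} and Lemma \ref{compare}, the difference in question is then $O(N^{\beta-\beta_k+\eps}+N^{-1})$, which tends to zero if $\eps<\beta_k-\beta$.

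By Proposition \ref{local} and Lemma \ref{compare}, it is enough to prove \eqref{step} for solutions in $C_tH^{s+3}\cap C^1_tH^s$. In Fourier variables the equation reads $\partial_t\widehat u=i\phi\widehat u+i\kappa\xi\widehat{u^{k+1}}$. Using the symmetry of $\rho$, we compute
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\,\frac12\norm{\nabla Iu}_{L^2}^2&=\kappa\int(\partial_x\Delta I^2u)\,u^{k+1}=-\frac{i\kappa}n\Lambda_n\Big(\sum_j\phi(\zeta_j)m_j^2;u\Big),\\
\frac{\mathrm{d}}{\mathrm{d}t}\,\frac\kappa n\Lambda_n(\rho;u)&=\frac{i\kappa}n\Lambda_n\Big(\rho\sum_j\phi(\zeta_j);u\Big)+\Lambda_n\big(\rho;u,\dots,u,\partial_x(u^{k+1})\big).
\end{align*}
In the last term we may replace $\rho$ by $\rho-1$, because $\int u^{k+1}\partial_x(u^{k+1})=0$. Thus
\begin{equation}\label{derivative}
\frac{\mathrm{d}}{\mathrm{d}t}\Ecal(u)=\frac{i\kappa}n\Lambda_n(M;u)+\Lambda_n\big(\rho-1;u,\dots,u,\partial_x(u^{k+1})\big),
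\end{equation}
with $M$ as in Lemma \ref{symbol}.

Integrating \eqref{derivative} over $[0,t]$ amounts to replacing $u$ by $v=\chi_{[0,t]}u$ and integrating over $\R$. For every $b''\in(0,\frac12)$ we have $\norm{Iv}_{1,b''}\les\norm{Iu}_{X^\delta_{1,b}}\les1$. Hence the piece of $v$ of frequency $R_j$ has $X_{1,b''}$-norm $O(m(R_j)^{-1})$, and Lemma \ref{multi} is applicable. Decompose every copy of $v$ dyadically and let $R$ be the largest frequency. Both terms in \eqref{derivative} vanish unless $R\gtrsim N$.

In the first term we may assume $r_1\ge\dots\ge r_n$ by symmetry. By Lemma \ref{symbol}, \eqref{mG} and \eqref{weights}, a dyadic piece is
\[ \les\frac{m(R)^2R^{\frac32}\cdot R^{-\frac32-\beta_k+\eps}}{m(R)^2\theta^k}=\theta^{-k}R^{-\beta_k+\eps}. \]
The second term is a form of degree $2k+2\ge4$ in $v$. Its symbol is bounded by a constant times $R\max(1,m(R))^2=Rm(R)^2\theta^{-2}$. By \eqref{m4} and \eqref{weights}, a dyadic piece is
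\[ \les\frac{Rm(R)^2\theta^{-2}\cdot R^{-4+\eps}}{m(R)^2\theta^{2k}}=\theta^{-2k-2}R^{-3+\eps}. \]
Summation over the lower frequencies costs $R^\eps$. By \eqref{sum}, the total is $O(N^{-\beta_k+2\eps})$. Since $\eps$ is arbitrary, \eqref{step} follows.
\end{proof}

\begin{rem}
For $s<1$, the functional $\Ecal(f)$ is an average of the energies of the sharp truncations of $f$ to $\{\abs{\zeta}\le L\}$. The average is taken with respect to the probability measure $-\mathrm{d}(m(L)^2)$ on $[N,\infty)$. A related construction, from the energies of heat regularizations, is used by Gavrus \cite{Ga}.
\end{rem}

\subsection{GWP for ZK and mZK}

We use the sharp Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\norm{f}_{L^4}^4\le\frac{2\norm{f}_{L^2}^2}{\norm{Q}_{L^2(\R^2)}^2}\big(\norm{\nabla f}_{L^2}^2+C\norm{f}_{L^2}^2\big),\qquad f\in H^1(\R\times\T_\lambda).
\end{equation}
It is due to Weinstein \cite{We} for $\lambda=\infty$, with $C=0$, and to Farah and Molinet \cite[Lemma 1.1]{FM} for $\lambda=1$. Scaling gives it for the other $\lambda$, even with $C\lambda^{-2}$ in place of $C$.

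\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By Proposition \ref{local}, it suffices to prove the growth bounds for $s\le1$ on the interval of existence. Indeed, they exclude blow-up for $s\le1$, and the bound for $s=1$ excludes it for $s>1$. By the symmetry $(t,x)\mapsto(-t,-x)$ we may take $t\ge0$.

There is a constant $C_0$, depending only on $\norm{u_0}_{L^2}$, such that
\begin{equation}\label{coercive}
\norm{f}_{H^1}^2\le C_0(E(f)+C_0)\qquad\text{whenever }\norm{f}_{L^2}\le\norm{u_0}_{L^2}.
\end{equation}
For $k=2$ this is clear if $\kappa=1$, and it follows from \eqref{GN} and the mass condition if $\kappa=-1$. For $k=1$ it follows from $\norm{f}_{L^3}^3\le\norm{f}_{L^2}\norm{f}_{L^4}^2\les\norm{f}_{L^2}^2\norm{f}_{H^1}$.

Put $\gamma=s-1+\frac2k$ and $\lambda=N^{(1-s)/\gamma}\ge1$, and consider the solution
\[ u_\lambda(t,x,y)=\lambda^{-\frac2k}u(t/\lambda^3,x/\lambda,y/\lambda) \]
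on $\R\times\T_\lambda$, or on $\R^2$ if $X=\R^2$. This scaling multiplies the $L^2$-norm by $\lambda^{1-2/k}\le1$ and the $\dot H^s$-norm by $\lambda^{-\gamma}=N^{s-1}$. Since $m\le1$ and $rm(r)\le N^{1-s}r^s$, we get
\[ \norm{Iu_\lambda(t)}_{L^2}\le\norm{u_0}_{L^2},\qquad\norm{Iu_\lambda(0)}_{H^1}+\abs{E(Iu_\lambda(0))}\le C_1, \]
with $C_1\ge1$ independent of $N$.

Choose $B>C_1$ with $B^2>C_0(C_1+1+C_0)$. Let $0<\beta<\beta_k$ and $N\ge N_0(k,s,\beta,B)$. Suppose that the continuous function $\norm{Iu_\lambda(t)}_{H^1}$ first reaches $B$ at a time $t\le N^\beta$. Then Proposition \ref{almost} gives $E(Iu_\lambda(t))\le C_1+1$, which contradicts \eqref{coercive}. Hence $u_\lambda$ exists on $[0,N^\beta]$, and $\norm{u_\lambda(t)}_{H^s}\les\norm{Iu_\lambda(t)}_{H^1}\le B$ there. Undoing the scaling, we obtain
\[ \norm{u(t)}_{H^s}\les N^{1-s}\qquad\text{for }0\le t\le N^\omega,\quad\omega=\beta-\frac{3(1-s)}\gamma. \]
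As $\beta\uparrow\beta_k$,
\[ \omega\to\frac{7s-5}{2(1+s)}\quad(k=1),\qquad\omega\to\frac{3(3s-2)}{2s}\quad(k=2). \]
Both limits are positive in the stated ranges of $s$. Taking $\beta$ close to $\beta_k$ and $N=N_0(1+T)^{1/\omega}$ gives the asserted bounds.
\end{proof}

\section{Polynomial growth of higher Sobolev norms}

For $s>1$ the symbol $m$ is nondecreasing, and no rescaling is needed.

\begin{proof}[Proof of Theorem \ref{thm3}]
Again let $t\ge0$. Put $\beta=(s-1)/\alpha<\beta_k$ and $n=k+2$, and let $N^{s-1}\ge\norm{u_0}_{H^s}$. Since $m(r)\le1+(r/N)^{s-1}$, we have $\norm{Iu_0}_{H^1}\le A+1$, and so $\abs{E(Iu_0)}\le C_1(k,A)$.

Suppose that $\norm{Iu(t)}_{H^1}\le B$ and $N\ge B^n$. From $0\le m-1\le m\chi_{\{r\ge N\}}$ we get
\[ \norm{Iu(t)}_{H^{1-1/n}}\le\norm{u(t)}_{H^1}+N^{-\frac1n}B\le A+1. \]
This controls the $L^2$- and $L^n$-norms of $Iu(t)$, so that
\begin{equation}\label{coercive2}
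\norm{Iu(t)}_{H^1}^2\le6E(Iu(t))+C_2(k,A).
\end{equation}

Fix $B>A+1$ with $B^2>6(C_1+1)+C_2$, and let $N\ge\max(N_0,B^n)$. By Proposition \ref{almost} and \eqref{coercive2}, the function $\norm{Iu(t)}_{H^1}$ cannot first reach $B$ at a time $t\le N^\beta$. Therefore
\[ \norm{u(t)}_{H^s}\les N^{s-1}\norm{Iu(t)}_{H^1}\le BN^{s-1},\qquad0\le t\le N^\beta. \]
For given $t$, the choice $N=\max\big(N_0,B^n,t^{1/\beta},\norm{u_0}_{H^s}^{1/(s-1)}\big)$ proves the theorem.
\end{proof}

\end{document}
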